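# Contracting an element from a cocircuit, without exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ and $N$ be 3-connected matroids with $|E(N)|\ge 4$, and let $C^*$ be a cocircuit of $M$ containing an element whose contraction has an $N$-minor. We prove that there is always an $x\in C^*$ such that $M/x$ is, up to series and parallel reductions, 3-connected with an $N$-minor. This removes the exceptional outcome from a theorem of Hall and Mayhew. If only one simplification and one cosimplification are allowed, as in their theorem, their four-element fan can be replaced by a seven-element fan, and seven is best possible. We deduce a matroid version of a theorem of Costalonga on graphs, answering a problem of his for $|E(N)|\ge4$. The same proof gives sharp results for hyperplanes and bases.

## 1. Introduction

Notation follows Oxley [6]. Throughout, $M$ is a 3-connected matroid on $E$, and $N$ is a 3-connected matroid with $n\ge4$ elements. An *$N$-minor* is a minor isomorphic to $N$.

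A *reduction* deletes one element of a two-element circuit or contracts one element of a two-element cocircuit. Reductions preserve connectedness and the existence of an $N$-minor. Put

$$
\begin{aligned}
K&=\{x\in E: M/x\text{ has an $N$-minor}\},\\
V_1&=\{x\in K: \operatorname{si}(M/x)\text{ is 3-connected}\},\\
V_2&=\{x\in K: \operatorname{co}(\operatorname{si}(M/x))\text{ is 3-connected}\},\\
V_\infty&=\{x\in K: M/x\text{ reduces to a 3-connected matroid with an $N$-minor}\}.
\end{aligned}
$$

Thus $V_1\subseteq V_2\subseteq V_\infty\subseteq K$.

A *fan* is a sequence of distinct elements whose consecutive triples are alternately triangles and triads. A *line* is a rank-2 flat. It is *long* if it has at least three elements. If $L$ is a long line, $z\in L$ and $w\notin L$, then $w$ is a *partner* of $z$ when $(L-z)\cup w$ is a cocircuit. A family of disjoint sets is *free* if the rank of its union is the sum of the ranks of its members.

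### Previous results

**Cocircuits.** Hall and Mayhew [5, Theorem 1.1] proved the following.

> If a cocircuit $C^*$ meets $K$, then either $C^*$ meets $V_2$, or there is a fan $(f_1,f_2,f_3,f_4)$, starting with a triangle, with $f_1,f_3\in C^*$ and $f_2\in V_1$.

The second outcome supplies no element of $C^*$ to contract. Their Theorem 1.2 refines this: if $C^*$ misses $V_1$, there is such a fan or a *segment-cosegment pair*, which consists of at least three elements of a line together with their partners. I know of no later strengthening of these theorems.

**Many elements.** Let $M$ have an $N$-minor and put $k=r(M)-r(N)$. Whittle [8] for $k\le2$, and Costalonga [1] for $k=3$, proved that $r(V_1)\ge k$. This fails for larger $k$.

For $k\ge2$, Costalonga [2] found a free family with $\lceil k/2\rceil+1$ members. Each member is a singleton from $V_1$, or a long line $L$ whose elements all have partners and for which $\operatorname{si}(M/L)$ is 3-connected with an $N$-minor. This gives $r(V_2)\ge\lceil k/2\rceil+1$.

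For graphs, he found a free family of contractible edges and contractible fan interiors of total rank at least $k$ [3]. In [2, §1] he posed the problem of extending this to non-graphic matroids.

**Hyperplanes and bases.** Hall [4] showed that, apart from one family of cographic matroids, every hyperplane contains an $x$ with $\operatorname{si}(M/x)$ 3-connected. No minor is retained there. Oxley, Semple and Whittle [7] proved the conclusion of Theorem 4(b) below for matroids with no four-element fan.

### New results

**Theorem 1.** *Every cocircuit $C^*$ that meets $K$ also meets $V_\infty$. More precisely, one of the following holds.*

*(i) $C^*$ meets $V_1$.*

*(ii) There is a long line $L$ with $|L-C^*|\le1$ such that $M/L$ is 3-connected with an $N$-minor. Each $z\in L\cap C^*$ has a partner in $V_1$, and $\operatorname{co}(\operatorname{si}(M/z))\cong M/L$. An element of $L-C^*$ lies in $V_1$ or has a partner.*

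*(iii) There is a fan with at least six elements of the form*

$$([x_0],\,e_0,x_1,e_1,\dots,x_t,e_t,\,[x_{t+1}]),\qquad t\ge2, \tag{1}$$

*where the bracketed terms may be absent and the sets $\{e_{i-1},x_i,e_i\}$ are triads. All the $x_i$ lie in $C^*$, and $\{e_0,\dots,e_t\}$ is an independent subset of $V_1$. The matroid $\operatorname{si}(M/\{x_1,\dots,x_t\})$ is 3-connected with an $N$-minor, and $M/x_i$ reduces to a copy of it for $1\le i\le t$.*

**Corollary 2.** *If a cocircuit $C^*$ meets $K$, then either $C^*$ meets $V_2$, or there is a fan $(f_1,\dots,f_7)$, starting with a triangle, such that $f_1,f_3,f_5,f_7\in C^*$ and $\{f_2,f_4,f_6\}$ is an independent subset of $V_1$.*

Call a set $W$ an *$N$-block* if $\operatorname{si}(M/W)$ is 3-connected with an $N$-minor and $W$ is one of the following:

- a singleton;
- a long line in which all but at most one of the elements have partners;
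- the set obtained by removing both ends from a fan, with at least five elements, that starts and ends with triads.

**Theorem 3.** *Suppose that $M$ has an $N$-minor and $k=r(M)-r(N)\ge1$.*

*(a) There is a free family of $N$-blocks whose union spans $K$. Its total rank is at least $k$.*

*(b) $r(V_\infty)\ge k$.*

*(c) $r(V_2)\ge\lceil(2k+1)/3\rceil$.*

Part (a) answers Costalonga's problem when $|E(N)|\ge4$. If $M$ has no triangles, all blocks are singletons, which gives the conjecture in [2, §1] for such $N$. That special case can also be deduced from [5].

**Theorem 4.** *(a) Every hyperplane $H$ that meets $K$ and satisfies $r(E-H)\ge4$ also meets $V_1$.*

*(b) Suppose that $M$ has no six-element fan, and let $B$ be a basis. Suppose that some $M/b$ with $b\in B$, or some $M\backslash e$ with $e\notin B$, has an $N$-minor. Then some $\operatorname{si}(M/b)$ with $b\in B$, or some $\operatorname{co}(M\backslash e)$ with $e\notin B$, is 3-connected with an $N$-minor.*

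Section 7 shows that these results are sharp:

- No fixed number of simplifications and cosimplifications suffices in Theorem 1.
- The fan in Corollary 2 cannot be lengthened.
- The bounds in Theorem 3 are attained for every $k\ge4$.
- The constants four and six in Theorem 4 are optimal.

Hall and Mayhew choose a minimal 3-separation. We instead enlarge $N$ as far as possible, and then compare the decompositions of $M/x$ and $M/y$ around a common copy of $N$.

## 2. Preliminaries

We may assume that $K\neq\emptyset$, so $r(M)\ge3$ and $|E|\ge5$. For a matroid $Q$, write $\lambda_Q(X)=r_Q(X)+r_Q(E(Q)-X)-r(Q)$. Rank, closure and $\lambda$ without subscripts refer to $M$. We use the following standard facts.

**(F1)** $M$ is simple and cosimple, each $M/x$ is connected, and $\lambda(X)\ge2$ whenever $|X|,|E-X|\ge2$. Consequently no line contains a cocircuit, and no rank-3 set $X$ with $|E-X|\ge2$ contains two cocircuits. A cocircuit that meets a line contains all but at most one of its elements.

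**(F2)** The function $\lambda_Q$ is submodular and does not increase on passing to minors. If $X,Y$ are disjoint and $r_Q(X\cup Y)<r_Q(X)+r_Q(Y)$, then $\lambda_Q(X\cup Y)<\lambda_Q(X)+\lambda_Q(Y)$.

**(F3)** If $Q$ is connected and $U$ is a nonempty union of components of $Q/y$, then $y\in\operatorname{cl}_Q(U)$ and $\lambda_Q(U)=1$.

**(F4)** Let $(X,Y)$ be a 2-separation of a connected matroid $Q$. Then $Q=Q_X\oplus_2Q_Y$, where the parts have ground sets $X\cup p$ and $Y\cup p$. The part $Q_Y$ is connected and isomorphic to a proper minor of $Q$, and $\lambda_{Q_Y}$ agrees with $\lambda_Q$ on subsets of $Y$.

Write $Q_Y^e$ for $Q_Y$ with $p$ renamed $e$. Deletions and contractions in $X$ can be performed in $Q_X$ [6, §7.1]. This has two consequences.

- Let $N_0\cong N$ be a minor of $Q$. If $E(N_0)\cap X$ is empty, then $N_0$ is a minor of $Q_Y$. If it is $\{e\}$, then $N_0$ is a minor of $Q_Y^e$.
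- Let $I\subseteq X$ with $\lambda_{Q/I}(X-I)=1$. Then $p$ is neither a loop nor a coloop of $Q_X/I$, so it lies in a $U_{1,2}$-minor of $Q_X/I$. Hence $Q_Y^e$ is a minor of $Q/I$ for some $e\in X-I$.

**(F5)** If parallel deletions followed by series contractions take $Q$ to a 3-connected matroid $Q'$ with at least four elements, then $\operatorname{co}(\operatorname{si}(Q))\cong Q'$. Indeed, a series extension of a simple matroid is simple.

The next lemma is a form of the usual decomposition along 2-separations.

**Lemma 5.** *Let $N_0\cong N$ be a minor of a connected matroid $Q$. Suppose that no 3-connected minor of $Q$ with more than $n$ elements has an $N$-minor. Then $E(Q)$ has a partition $(P_e:e\in E(N_0))$ with $e\in P_e$ and $\lambda_Q(P_e)=1$.*

*Proof.* If $Q$ is 3-connected, then $Q=N_0$ and we take singletons. Otherwise $Q$ has a 2-separation $(X,Y)$, and by (F2) we may assume $|X\cap E(N_0)|\le1$. By (F4), $N_0$ is a minor of $Q_Y$, possibly after renaming the basepoint. Apply induction to $Q_Y$, and replace the basepoint by $X$ in the class that contains it. ∎

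A *split at $x$* is a pair $(A,B)$ of flats of $M$, each of rank at least three, with

$$A\cup B=E,\qquad x\in A\cap B,\qquad r(A)+r(B)=r(M)+2.$$

Both flats are proper. A 2-separation $(X,Y)$ of $M/x$ whose sides have rank at least two in $M/x$ gives the split $(\operatorname{cl}(X\cup x),\operatorname{cl}(Y\cup x))$. In particular, there is a split at $x$ whenever $\operatorname{si}(M/x)$ is not 3-connected.

Call $S\subseteq E$ *admissible* if, for every split $(A,B)$ at an element of $S$, neither $A$ nor $B$ contains $S$.

**Lemma 6.** *Cocircuits, spanning sets, and hyperplanes $H$ with $r(E-H)\ge4$ are admissible.*

*Proof.* Let $(A,B)$ be a split at $x\in S$ and suppose that $S\subseteq B$. Then $S$ is not spanning. If $S$ is a hyperplane, then $S=B$ and $r(E-S)\le r(A)=3$.

The cocircuit case is [5, Proposition 4.1]. Since $\lambda(B)\ge2$, we have $r(E-B)\ge r(A)$, so $E-B$ spans $A$ and hence $x$. If $S$ were a cocircuit, the hyperplane $E-S$ would contain $E-B$ but not $x$. ∎

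## 3. The structure theorem

Let $S$ be a set that meets $K$. Call $N$ *$S$-maximal* if there is no $y\in S$ for which $M/y$ has a 3-connected minor with more than $n$ elements and with an $N$-minor. We can always arrange this by replacing $N$ with a largest such minor.

**Theorem 7.** *Let $S$ be admissible, let $N$ be $S$-maximal, and let $x\in S\cap K$. Then one of the following holds.*

*(A) $\operatorname{si}(M/x)\cong N$.*

*(B) The element $x$ lies on a line $L$ such that $|L\cap S|\ge3$, $M/L\cong N$, and every element of $L\cap S$ has a partner outside $S$.*

*(C) For some $t\ge2$ there are a $t$-element set $T=\{x_1,\dots,x_t\}\subseteq S$ containing $x$, and lines $L_0,\dots,L_t$, with these properties.*

- *(C1) $L_{i-1}\cap L_i=\{x_i\}$, and nonconsecutive lines are disjoint. The union of the lines has rank $t+2$ and omits exactly $n-2$ elements of $E$.*
- *(C2) For $1\le i<t$, the line $L_i$ is long and $L_i\cap S=\{x_i,x_{i+1}\}$.*
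- *(C3) For $1\le i\le t$, there is a cocircuit $D_i\subseteq L_{i-1}\cup L_i$ with $D_i\cap S=\{x_i\}$.*
- *(C4) $\operatorname{si}(M/T)\cong N$.*

For the rest of this section, $S$ is admissible and $N$ is $S$-maximal.

A *frame at $x\in S$* is a partition of $E-x$ into $n$ classes $P$, each with $\lambda_{M/x}(P)=1$, such that some $N$-minor of $M/x$ has one element in each class. Such a minor is a *witness*. By Lemma 5, every $N$-minor of $M/x$ is a witness for some frame at $x$.

A class $P$ is *thick* if $r(P\cup x)\ge3$. For any $P\subseteq E$, put $P^\circ=E-\operatorname{cl}(E-P)$.

**Lemma 8.** *Let $P$ be a class of a frame at $x$.*

*(a) $r(P\cup x)+r(E-P)=r(M)+2$.*

*(b) $x\in\operatorname{cl}(E-P-x)$. If $|P|\ge2$, then also $x\in\operatorname{cl}(P)$.*

*(c) $P\cup x$ is a flat.*

*(d) If $P$ is thick, then $S\cap P^\circ\ne\emptyset$.*

*(e) If $I\subseteq P$ and $\lambda_{M/x/I}(P-I)=1$, then some witness is a minor of $M/x/I$. This applies to $I=\{y\}$ for each $y\in P^\circ$.*

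*Proof.* Part (a) restates $\lambda_{M/x}(P)=1$. Part (b) follows from (a), because $\lambda(P\cup x)\ge2$, and $\lambda(P)\ge2$ when $|P|\ge2$.

For (c), suppose that $P\cup x$ spans an element of another class $P'$. Then $\lambda_{M/x}(P\cup P')\le1$ by (F2). This induces a 2-separation of a witness, a contradiction.

For (d), apply admissibility to the split $(P\cup x,\operatorname{cl}(E-P))$.

The first assertion of (e) is (F4) with $Q=M/x$ and $X=P$; compare [5, Lemma 2.10]. For $y\in P$, part (a) gives

$$\lambda_{M/x/y}(P-y)=r((E-P)\cup y)-r(E-P). \tag{2}$$

This equals 1 exactly when $y\in P^\circ$. ∎

The next lemma is the main step.

**Lemma 9.** *Let $P$ be a class of a frame at $x$, and let $y\in S\cap P^\circ$. There are a class $P'\ne P$ and a flat $Z$, with $\{x,y\}\subsetneq Z\subsetneq P\cup x$, such that:*

*(a) every class other than $P$ and $P'$ is a singleton;*

*(b) replacing $P$ and $P'$ by $P-Z$ and $P''=(P'\cup Z)-y$ gives a frame at $y$, and $x\in(P'')^\circ$;*

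*(c) $E-Z$ is a component of $M/x/y$.*

*Proof.* Put $M'=M/x/y$. By Lemma 8(e), the frame has a witness $N_0$ that is a minor of $M'$. Since $y\in S$, the minor $N_0$ is also a witness for a frame at $y$. Write the frames at $x$ and $y$ as $(P_e)$ and $(Y_e)$, where $e\in P_e\cap Y_e$ for $e\in E(N_0)$. Let $P=P_a$ and $x\in Y_b$. Let $W$ be the component of $M'$ containing $E(N_0)$, and put $U=E(M')-W$.

*The two frames agree on $W$.* For $e\ne f$, submodularity gives

$$\lambda_{M'}(P_e\cap Y_f)\le 1+1-\lambda_{N_0}(\{e,f\})=0.$$

So $P_e\cap Y_f$ is a union of components of $M'$. It avoids $E(N_0)$, and hence avoids $W$.

*We have $U\subseteq P_a\cap Y_b$.* Let $U_0\neq W$ be a component of $M'$, and let $P_e$ meet $U_0$. Then

$$1\ge\lambda_{M'}(P_e-y)=\lambda_{M'}(P_e\cap U_0)+\lambda_{M'}(P_e-y-U_0).$$

The last term is at least $\lambda_{N_0}(\{e\})=1$. So $\lambda_{M'}(P_e\cap U_0)=0$, and therefore $U_0\subseteq P_e$. By (F3), $y\in\operatorname{cl}(U_0\cup x)$. Lemma 8(c) now gives $y\in P_e$, so $e=a$. The same argument with $x$ and $y$ exchanged gives $U_0\subseteq Y_b$.

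Put $W_e=P_e\cap W$. We have shown that

$$
\begin{aligned}
P_a&=W_a\cup U\cup y,&\qquad P_e&=W_e\quad(e\ne a),\\
Y_b&=W_b\cup U\cup x,&\qquad Y_e&=W_e\quad(e\ne b).
\end{aligned}
$$

We now apply Lemma 8(b) to the frame at $y$, using $y\notin\operatorname{cl}(E-P)$.

- If $a=b$, then $E-Y_b-y\subseteq E-P$, which is impossible. So $a\ne b$.
- If $e\notin\{a,b\}$, then $Y_e=P_e\subseteq E-P$. So this class is a singleton.
- Since $|Y_b|\ge2$, we have $Y_b\not\subseteq E-P$. So $U\ne\emptyset$.

Take $P'=P_b$ and $Z=U\cup\{x,y\}=(P\cup x)\cap(Y_b\cup y)$. Then $Z$ is a flat that does not contain $a$, and $P''=Y_b$. Finally, $\lambda_{M'}(Y_b-x)\ge\lambda_{N_0}(\{b\})=1$. So $x\in Y_b^\circ$, by (2) applied to the frame at $y$. ∎

By (c), $E-Z$ is the component of $M/x/y$ containing $E-P-x$. Thus $Z$ is determined by $y$, and we write $Z(y)$. It is a line exactly when $M/\operatorname{cl}(\{x,y\})$ is connected, and it is then a long line.

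**Lemma 10.** *If $P$ is thick, then $Z(y)$ is a line for some $y\in S\cap P^\circ$. If $r(P\cup x)=3$, this holds for every $y\in S\cap P^\circ$.*

*Proof.* The second assertion holds because $Z(y)$ is a flat properly contained in $P\cup x$.

For the first, use Lemma 8(d) to choose $y\in S\cap P^\circ$ with $|Z(y)|$ minimum. Put $W=E-Z(y)$, $U=Z(y)-\{x,y\}$ and $Q=M/x$. Suppose that $r(Z(y))\ge3$. By (F3), $(U,W\cup y)$ is a 2-separation of $Q$, and both sides have rank at least two. Admissibility gives $z\in S-\operatorname{cl}(W\cup\{x,y\})$. Since $E-P\subseteq W\cup x$, we have $z\in P^\circ$.

The matroid $Q|(W\cup y)$ is connected. Indeed, its contraction by $y$ is connected, $y$ is not a loop, and $y\in\operatorname{cl}_Q(W)$ by (F3). Contracting $z$ leaves this restriction unchanged. Hence $W\cup y\subseteq E-Z(z)$, so $|Z(z)|<|Z(y)|$, a contradiction. ∎

### Proof of Theorem 7

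Take a frame at $x$. If no class is thick, then $\operatorname{si}(M/x)$ has at most $n$ elements and has an $N$-minor. So (A) holds.

Otherwise let $P$ be thick. Use Lemmas 9 and 10 to pass along a line to a new frame. Let $P'$ be the other class that changes, and let $R$ be the union of the remaining $n-2$ classes, which are singletons.

Repeat this step while the remainder of $P$ is thick. The class grown from $P'$ is not a singleton, so by Lemma 9(a) it is always the class that grows. The process stops, because the remainder of $P$ shrinks. If $P'$ was thick, carry out the same process from the original frame with $P$ and $P'$ exchanged.

Joining the two sequences gives elements $x_1,\dots,x_t$ of $S$, including $x$, with $t\ge2$. The frame at $x_i$ consists of two classes $A_i,B_i$ and the singletons of $R$. Neither $B_1$ nor $A_t$ is thick. For $1\le i<t$, the line $L_i=\operatorname{cl}(\{x_i,x_{i+1}\})$ is long, $M/L_i$ is connected, and

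$$A_i=A_{i+1}\sqcup(L_i-x_i),\qquad B_{i+1}=B_i\sqcup(L_i-x_{i+1}). \tag{3}$$

Moreover, $x_{i+1}\in A_i^\circ$ and $x_i\in B_{i+1}^\circ$. A flat that does not contain a line meets it at most once, so

$$L_i-x_i\subseteq A_i^\circ,\qquad L_i-x_{i+1}\subseteq B_{i+1}^\circ. \tag{4}$$

**Case 1: some $L_i$ contains a third element $z$ of $S$.**

Apply Lemma 9 to the class $A_i$ and the element $z$. As $M/L_i$ is connected, $Z(z)=L_i$. If the class that grows were $B_i$, then Lemma 8(b) at $z$ would give

$$z\in\operatorname{cl}(E-(B_i\cup L_i))\subseteq\operatorname{cl}(E-B_{i+1}),$$

contrary to (4). So $B_i$ is a singleton, by Lemma 9(a). By symmetry, $A_{i+1}$ is a singleton.

By (3), it follows that $t=2$ and that $L=L_1$ omits exactly $n$ elements. The matroid $M/x_1/x_2$ has an $N$-minor by Lemma 8(e), so $M/L\cong N$.

For every $z\in L\cap S$, including $x_1$ and $x_2$, we now have a frame at $z$ with a class $C_z=(L-z)\cup w_z$, where $w_z\notin L$. Since $r(C_z\cup z)=3$, Lemma 8(a) shows that $C_z^\circ$ is a cocircuit. By (F1), it equals $C_z$. So $w_z$ is a partner of $z$.

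If $w_z\in S$, Lemma 10 gives a long line through $z$ and $w_z$ inside $L\cup w_z$, which is impossible. Hence (B) holds.

**Case 2: $L_i\cap S=\{x_i,x_{i+1}\}$ for $1\le i<t$.**

Then (C2) holds. The sets $L_0=B_1\cup x_1$ and $L_t=A_t\cup x_t$ are lines, by Lemma 8(c). By (3), $L_0\cup\dots\cup L_{i-1}$ is the flat $B_i\cup x_i$, and $L_i$ meets it only in $x_i$. So each new line raises the rank by exactly one. This proves (C1), and shows that $T$ is independent.

For (C3), first let $1<i<t$, and put $D=(L_{i-1}\cup L_i)-\{x_{i-1},x_{i+1}\}$. The sets $A_{i-1}\cup x_{i-1}$ and $B_{i+1}\cup x_{i+1}$ have intersection $L_{i-1}\cup L_i$ and union $E-R$. The sets $E-A_{i-1}$ and $E-B_{i+1}$ have intersection $R$ and union $E-D$. Lemma 8(a) and submodularity give

$$2r(M)+4\ \ge\ 3+r(E-R)+r(R)+r(E-D)\ \ge\ r(M)+5+r(E-D).$$

So $D$ contains a cocircuit $D_i$. The hyperplane $E-D_i$ contains $x_{i-1}$ and $x_{i+1}$. It cannot contain $x_i$, since it would then contain $D$. Thus $D_i\cap S=\{x_i\}$.

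For $i=1$, the set $B_2\cup x_2=L_0\cup L_1$ has rank three, so $D_1=B_2^\circ$ is a cocircuit. It contains $x_1$. Any other $z\in D_1\cap S$ would lie in $L_0-x_1$. By Lemma 10, there would then be a long line through $x_2$ and $z$ inside $L_0\cup L_1$. This is impossible, as such a line meets each of $L_0$ and $L_1$ only once. The case $i=t$ is symmetric.

For (C4), note that $A_1-T$ has rank one in $M/T$. Its complement $R\cup B_1$ spans $M/T$, because $R\cup B_1\cup T$ spans $E-A_t$, which is spanning by Lemma 8(a). So $\lambda_{M/T}(A_1-T)=1$, and $M/T$ has an $N$-minor by Lemma 8(e). Its simplification has at most $|R|+2=n$ elements, and so is isomorphic to $N$. ∎

**Remark 11.** Suppose that every $D_i$ in (C) is a triad. By (F1), each $L_i$ has at most three elements, and $D_i=\{e_{i-1},x_i,e_i\}$ for elements $e_j\in L_j-S$. Thus the union of the lines is a fan of the form (1). Here $x_0$ and $x_{t+1}$ are the third elements of $L_0$ and $L_t$, when these exist.

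## 4. Cocircuits

The following local facts are essentially known; see [8, Lemma 3.8], [5, §3] and [2].

**Lemma 12.** *Let $L$ be a long line such that $M/L$ has an $N$-minor.*

*(a) Distinct elements of $L$ have no common partner, and every partner lies in $V_1$. If $z$ has a partner and $M/L$ is 3-connected, then $\operatorname{co}(\operatorname{si}(M/z))\cong M/L$.*

*(b) If two elements of $L$ have partners, then each element of $L$ lies in $V_1$ or has a partner.*

*(c) If three elements of $L$ have partners, then these partners form a triad, and no other long line meets $L$.*

*Proof.* Note that $L\subseteq K$ and $|E-L|\ge4$.

(a) Let $w$ be a partner of $z$. By (F1), $L\cup w$ contains only one cocircuit, which proves the first claim.

In $M/z$, delete all of the parallel class $L-z$ except one element $z'$. Then $\{z',w\}$ is a series pair. Contracting $w$ shows that $w\in K$. Contracting $z'$ instead gives $M/L$, so the last claim follows from (F5).

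If there were a split at $w$, one of its flats would contain two elements of $L$. It would then contain the cocircuit $(L-z)\cup w$, contrary to Lemma 6. So $w\in V_1$.

(b) Let $z,z'$ have partners $w,w'$, and let $e\in L-\{z,z'\}$ with $e\notin V_1$. Take a split $(A,B)$ at $e$, labelled so that $L\subseteq A$. The cocircuits $(L-z)\cup w$ and $(L-z')\cup w'$ contain $e$, so $w,w'\notin A$ by Lemma 6.

Intersecting $A$ with the two complementary hyperplanes in turn gives $(A-L)\cup z$ and then $A-L$. So $r(A-L)\le r(A)-2$. Also $r(B\cup L)\le r(B)+1$. Hence $\lambda(A-L)\le1$, and so $A=L\cup w''$ for some $w''$. Now $B$ is a hyperplane, and by (F1) its complement is $(L-e)\cup w''$.

(c) The three partners lie in $\operatorname{cl}^*(L)-L$, which has rank at most $\lambda(L)=2$ in $M^*$. So they form a triad.

Suppose that another long line $L'$ meets $L$. The common element lies in at least two of the three cocircuits. By (F1), $|L'|=3$ and $L'$ contains the two corresponding partners. Then the rank-3 set $L\cup L'$ contains two cocircuits and omits at least two elements, contrary to (F1). ∎

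### Proof of Theorem 1

The conclusions for a 3-connected matroid with an $N$-minor imply those for $N$. So assume that $N$ is $C^*$-maximal, and apply Theorem 7 with $S=C^*$. Outcome (A) gives (i). Outcome (B) gives (ii), by (F1) and Lemma 12.

In outcome (C), each $L_i$ has at most one element outside $C^*$. So each $D_i$ is a triad, and Remark 11 gives a fan (1) with all its $x_i$ in $C^*$. For $1\le i<t$, the matroid $M/L_i$ has an $N$-minor by (C4). On the line $L_i$, the elements $x_i$ and $x_{i+1}$ have partners $e_{i+1}$ and $e_{i-1}$ respectively.

If the fan has five elements, then $M/L_1\cong N$ by (C1) and (C4). So (ii) holds by Lemma 12.

Suppose that it has at least six elements. Every $e_j$ is one of the partners just listed, and so lies in $V_1$, except for $e_1$ when $t=2$. In that case $L_0$ or $L_2$ is long. So $e_1$ has no partner on $L_1$ by Lemma 12(c), and $e_1\in V_1$ by Lemma 12(b). The set $\{x_1,e_0,\dots,e_t\}$ spans the fan, so it is independent by (C1).

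Finally, start from $M/x_i$, where $1\le i\le t$. For $j=i,\dots,t-1$ in turn, delete $e_j$, which is parallel to $x_{j+1}$, and then contract $x_{j+1}$, which is in series with $e_{j+1}$. If $x_{t+1}$ is present, it is now parallel to $e_t$; delete it. Do the same towards the other end of the fan.

Each pair used is dependent or codependent in a connected matroid with an $N$-minor, so these steps are indeed reductions. The result has ground set $R\cup\{e_0,e_t\}$, of size $n$, and has an $N$-minor. So it is isomorphic to $N$, and (iii) holds. ∎

### Proof of Corollary 2

Outcomes (i) and (ii) of Theorem 1 give an element of $C^*\cap V_2$. In (iii), if the fan has at least four terms $x_i$, take seven consecutive terms starting with the first of them.

Otherwise, up to reversal, the fan is $(x_0,e_0,x_1,e_1,x_2,e_2)$ or $(e_0,x_1,e_1,x_2,e_2,x_3,e_3)$. Contract $x_1$ in the first case and $x_2$ in the second. In the reduction sequence above, all deletions can then precede all contractions. By (F5), the contracted element lies in $V_2$. ∎

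**Relation to [5].** Corollary 2 contains [5, Theorem 1.1]. Theorem 1 also implies [5, Theorem 1.2]. Our outcome (iii) contains their fan, as $(x_1,e_1,x_2,e_2)$. Our outcome (ii) gives their (iv) if every element of $L$ has a partner. Otherwise it gives their (iii) when $|L|\ge4$, and their (ii) when $|L|=3$. Their assertions about spores then follow from their Lemma 3.5.

## 5. Proof of Theorem 3

We have $N\cong M/I\backslash J$ for some independent $I$ and coindependent $J$. Then $|I|=k$ and $I\subseteq K$, so $r(K)\ge k$. Also, if a flat $F$ does not contain $K$, then some cocircuit avoids $F$ and meets $K$.

**(b)** By Theorem 1 and the last observation, $\operatorname{cl}(V_\infty)$ contains $K$.

**(a)** Put $F_0=\operatorname{cl}(V_1)$. While $K\not\subseteq F_{j-1}$, choose a cocircuit $C_j^*$ that avoids $F_{j-1}$ and meets $K$. Outcome (ii) or (iii) of Theorem 1 holds for $C_j^*$. Accordingly, let $W_j$ be $L$ or $\{x_1,e_1,\dots,e_{t-1},x_t\}$, and put $F_j=\operatorname{cl}(F_{j-1}\cup W_j)$. The process ends with $K\subseteq F_m$.

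Each $W_j$ is an $N$-block. It is a union of long lines, namely $L$ or $L_1,\dots,L_{t-1}$. Each of these lines has two elements of $C_j^*$ with partners in $V_1$.

*The blocks are disjoint.* Suppose that $i<j$, and that one of these lines $L\subseteq W_j$ meets one of these lines $L'\subseteq W_i$ in an element $f$. Since $L'\subseteq F_{j-1}$, we have $L'\ne L$ and $f\notin C_j^*$. Take distinct $z,z'\in L\cap C_j^*$ with partners $w,w'\in V_1$. Both $(L-z)\cup w$ and $(L-z')\cup w'$ contain $f$, so each contains a second element of $L'$. Hence $w,w'\in L'$, and so $L'\subseteq F_0$. But $L'$ meets $C_i^*$, a contradiction.

*The blocks form a free family.* Let $T_j$ consist of two elements of $L\cap C_j^*$ in outcome (ii), and of $x_1,\dots,x_t$ in outcome (iii). Then $T_j$ spans $W_j$.

Each $z\in T_j$ lies in a cocircuit of the form $(L-z')\cup w$, with $L$ a line of $W_j$, that meets $T_j$ only in $z$. Any long line meeting this cocircuit meets $L$. So the cocircuit avoids all the other blocks. By orthogonality, $T_1\cup\dots\cup T_m$ contains no circuit, as required.

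Extend this independent set to a basis of $F_m$ using elements of $V_1$. Add these elements to the family as singleton blocks. The resulting family is free and spans $K$.

**(c)** Put $\rho=r(V_2)$, and now let $F_0=\operatorname{cl}(V_2)$. While $K\not\subseteq F_{j-1}$, Corollary 2 gives a seven-element fan $\Phi_j$ whose even terms lie in $V_2$ and whose odd terms lie outside $F_{j-1}$. Put $F_j=\operatorname{cl}(F_{j-1}\cup\Phi_j)$. Each step raises the rank by exactly one, since $\{f_1,f_2,f_4,f_6\}$ spans the fan. If there are $m$ steps, then $k\le\rho+m$. We may assume that $m\ge1$.

The odd terms of $\Phi_j$ lie in $F_j-F_{j-1}$, so two of the fans can share only even terms. A shared even term would be the only common element of a triangle of one fan and a triad of the other. So the fans are disjoint.

Let $X$ consist of the terms $f_2,f_4$ of every fan, together with the term $f_6$ of $\Phi_1$. For $j>1$, orthogonality with the triad $\{f_4,f_5,f_6\}$ of $\Phi_j$, and then with $\{f_2,f_3,f_4\}$, shows that no circuit in $X$ meets $\Phi_j$. The three even terms of $\Phi_1$ are independent. So $X$ is independent, and $\rho\ge2m+1$. Therefore $k\le\rho+(\rho-1)/2$, that is, $\rho\ge(2k+1)/3$. ∎

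## 6. Proof of Theorem 4

**(a)** Assume that $N$ is $H$-maximal, and apply Theorem 7 with $S=H$. As $H$ is a flat, (C2) is impossible. In outcome (B), Lemma 12(c) gives a triad inside the cocircuit $E-H$. This triad must equal $E-H$, contrary to $r(E-H)\ge4$. So (A) holds.

**(b)** By duality, assume that $B$ meets $K$. Assume that $N$ is $B$-maximal, and apply Theorem 7 with $S=B$. Outcome (A) gives the result, and (B) is impossible because $B$ is independent. So assume (C).

Suppose that every $D_i$ is a triad. Then the fan of Remark 11 has exactly five elements. In $M\backslash e_1$, the sets $\{e_0,x_1\}$ and $\{x_2,e_2\}$ are series pairs. Contracting $x_1$ and $x_2$ gives $M/L_1\cong N$. So $\operatorname{co}(M\backslash e_1)\cong N$, and $e_1\notin B$.

Now suppose that $|D_i|\ge4$ for some $i$. Two elements $e,e'$ of $D_i-x_i$ lie on the same line $L\in\{L_{i-1},L_i\}$. They are outside $B$ and are parallel in $M/x_i$. So both $M\backslash e$ and $M\backslash e'$ have $N$-minors. It suffices to show that one of them is 3-connected.

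If neither is, Tutte's Triangle Lemma [6, Lemma 8.7.7] gives a triad $D$ containing $e$ and exactly one of $e'$ and $x_i$. By (F1), $L=\{x_i,e,e'\}$. By (C2) and symmetry, we may take $L=L_0$ and $i=1$.

If $x_1\in D$, then $D$ contains a second element of $L_1$. So $L_0\cup L_1$ contains the two cocircuits $D$ and $D_1$, contrary to (F1).

Otherwise $D=\{e,e',f\}$. By (F1), $f$ lies on none of the long lines $L_1,\dots,L_{t-1}$. So $D$ is a cocircuit of $M/T$ containing a parallel pair. Then $\operatorname{si}(M/T)$ has a cocircuit of size at most two, contrary to (C4). ∎

## 7. Sharpness

### The main example

This construction elaborates the fan example in [5]. Choose $m\ge1$ and $t_1,\dots,t_m\ge2$, and put $k=m+1+\sum_j t_j$.

Take $m$ internally disjoint paths between vertices $u$ and $w$, the $j$th having $t_j$ inner vertices. For each $j$, add a vertex $a_j$ adjacent to every vertex of the $j$th path, including $u$ and $w$. Call this graph $G_0$. It has $k+1$ vertices.

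For each $v\in\{u,w,a_1,\dots,a_m\}$, add a set of $2k+2$ new vertices adjacent to $v$, these sets being disjoint. Make the set $\Omega$ of all new vertices a clique, and call the resulting graph $G$.

The graph $G$ is 3-connected. Indeed, it is 3-connected without the inner path vertices, and each inner vertex has three internally disjoint paths to $u$, $w$ and its $a_j$. Put $\nu=|\Omega|+1$, $M=M(G)$ and $N=M(K_\nu)$. Then $G/E(G_0)=K_\nu$ and $r(M)-r(N)=k$.

*We have $K=E(G_0)$.* Contract an edge with an end in $\Omega$, and simplify. The result has $\nu+k-1$ vertices, at least $2k$ of which have degree less than $\nu-1$. In a $K_\nu$-minor, each of these must be unused or lie in a branch set with at least two vertices. At most $2(k-1)$ vertices can be of these two kinds. So there is no $K_\nu$-minor.

*No edge at $a_j$ lies in $V_2$.* It suffices to consider an edge $a_jv$ of $G_0$. The vertex $v$ has a neighbour $c$ that is an inner vertex of the $j$th path. After contracting $a_jv$ and simplifying, $c$ has degree two and lies in a triangle. So the cosimplification has a circuit of size at most two.

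**Theorem 3 is sharp.** We have $r(K)=k$, so the bounds in (a) and (b) are attained. The set $V_2$ contains only path edges, so $r(V_2)\le 1+\sum_j t_j=k-m$. Given $k\ge4$, we can take $m=\lfloor(k-1)/3\rfloor$. Then $k-m=\lceil(2k+1)/3\rceil$.

**Corollary 2 is sharp.** Take $m=1$ and $t_1=2$, and let $C^*$ be the set of edges at $a_1$. This cocircuit meets $K$ but not $V_2$. The only triads of $M$ are at the two inner path vertices, so $M$ has no eight-element fan.

**Repeated reductions are needed in Theorem 1.** Take $m=1$, let $t_1$ be large, and again let $C^*$ be the set of edges at $a_1$. After contracting an edge of $C^*\cap K$, at least $(t_1-1)/2$ inner path vertices remain on one side of the contracted vertex. Each application of $\operatorname{co}\circ\operatorname{si}$ removes only one of them, and leaves a parallel pair as long as any remain. So at least $(t_1-1)/2$ applications are needed.

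### Hyperplanes

Let $M$ be the cycle matroid of the triangular prism, let $N=M(K_4)$, and let $H$ be the union of the two triangles. Then $H$ is a hyperplane, $r(E-H)=3$, and $H\subseteq K$. Contracting an edge of $H$ leaves a vertex with only two neighbours, so $H$ misses $V_1$.

### Bases

Take three vertices $a,u,w$ of $K_6$. Delete $aw$, and add vertices $c,d$ with edges $uc,cd,dw,ac,ad$. Let $M$ be the cycle matroid of this 3-connected graph, and let $N=M(K_6)$. Let $B$ be a spanning tree containing $au,uw,ac,ad$. The matroid $M$ has only two triads, and $dw$ lies in no triangle. So $M$ has no seven-element fan.

Contracting $ac$ keeps a $K_6$-minor. The graph is a subgraph of the clique-sum of $K_6$ and a five-vertex wheel along the triangle $auw$. So the minor is lost on deleting or contracting any edge outside the wheel, and on contracting $au$ or $uw$.

The only remaining operations allowed by $B$ are to contract $ac$ or $ad$, or to delete $uc$, $cd$ or $dw$. Each of these contractions leaves a vertex with only two neighbours. Each of these deletions leaves a series pair inside a triangle. So the conclusion of Theorem 4(b) fails, and "six" cannot be replaced by "seven".
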